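\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\stm}[2]{\par\medskip{\bf #1}\ \ {\em #2}\par\medskip}
\newcommand{\pf}{{\bf Proof.}\ \ }
\newcommand{\epf}{\qquad$\Box$\par\medskip}

\begin{document}

\title{Arrest of Ostwald ripening in a free boundary problem modeling active emulsions with Gibbs--Thomson relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Mullins--Sekerka problem with chemical reactions, which describes a collection of active droplets in three dimensions. The reactions have long been predicted to stop Ostwald ripening. We prove this for the full free boundary problem and for all time, without using a variational structure. We assume that an isolated droplet has a linearly stable radius $R_*$, and that the initial droplets are nearly round and far apart. Their radii may lie anywhere in a compact part of the basin of attraction of $R_*$. We first reduce the problem to a parabolic system with estimates independent of the number of droplets. Then we show that finitely many droplets, in any arrangement, survive forever. In the whole space they converge to balls of radius $R_*$ and separate like $\log t$. Finally we treat infinitely many droplets at positive density. If their centers start near a face-centered cubic lattice, they converge uniformly to one common size and shape. The perturbation need not be periodic or decay at infinity.
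\end{abstract}

\section{Introduction}

An emulsion left to itself coarsens, because large droplets grow by diffusion at the expense of small ones. This process is known as Ostwald ripening \cite{LS}. Glotzer, Di Marzio and Muthukumar \cite{GDM} found that a reaction converting the two components into each other can stop coarsening. Zwicker, Hyman and J\"ulicher \cite{ZHJ} proposed this as a mechanism by which living cells maintain many droplets of controlled size; see the review \cite{WZJL}. Starting from the phase field model of \cite{Z17}, Garcke, Lam, N\"urnberg and Signori \cite{G1,G2} obtained a sharp interface model for such {\em active emulsions}. After scaling it reads
\begin{equation}\label{1.1}
\left\{\begin{array}{ll}
\Delta\mu=\mu-\mu_- & \mbox{in } \R^3\setminus\overline{\Omega(t)},\\[0.15cm]
\Delta\mu=k^2(\mu-\mu_+) & \mbox{in } \Omega(t),\\[0.15cm]
\mu=\alpha\kappa & \mbox{on } \partial\Omega(t),\\[0.15cm]
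V=\partial_{\bf n}\mu^{\rm out}-\beta\,\partial_{\bf n}\mu^{\rm in}+s\qquad & \mbox{on } \partial\Omega(t),\\[0.15cm]
\Omega(0)=\Omega_0.
\end{array}\right.
\end{equation}
The unknowns are the union $\Omega(t)\subset\R^3$ of the droplets and the bounded chemical potential $\mu$. Here ${\bf n}$ is the outer unit normal, $V$ is the normal velocity, and $\kappa$ is the sum of the principal curvatures. The constant $\alpha>0$ is the capillary coefficient in the Gibbs--Thomson relation, and $\beta\ge0$ is the ratio of the mobilities of the two phases. The reactions drive $\mu$ towards $\mu_->0$ outside the droplets and towards $\mu_+<0$ inside, over screening lengths $1$ and $1/k$. The constant $s\in\R$ is an interfacial reaction rate. The case $\beta=0$ is the minus-phase model of \cite{G3}.

In this model droplet material is produced outside the droplets and degraded inside them or on their surfaces. A very small droplet dissolves because of surface tension, and a very large one may lose material faster than it receives it. So there can be two radial stationary solutions. Radial solutions and their linear stability were analyzed in \cite{Z17,G1,G2,G3}. The evidence that many droplets coexist comes from differential equations for the radii of perfect spheres \cite{ZHJ} and from simulations \cite{G1}. To our knowledge it has remained open whether solutions of (\ref{1.1}) really escape ripening.

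Without reactions, (\ref{1.1}) becomes the classical Mullins--Sekerka problem. There a single ball is stable \cite{ES98}, while a dilute collection of balls ripens \cite{AF,NO}. The closest rigorous results on the opposite behavior concern the Ohta--Kawasaki energy. Ren and Wei \cite{RW} constructed equilibria with finitely many small droplets. Acerbi, Fusco, Julin and Morini \cite{AFJM} proved that a strictly stable critical set in a fixed torus attracts nearby solutions of the associated gradient flow, up to translation. Reduced dynamics for spherical droplets were derived in \cite{GC,NOs}. Problem (\ref{1.1}) is a gradient flow of a similar energy when $\beta=k=1$ and $s=0$, but we know of no Lyapunov functional for general coefficients.

In this paper we prove that ripening is arrested for all time in dilute emulsions, with general coefficients. The initial droplets may have very different sizes, and there may be infinitely many of them. We build on the method that Wu and Zhou \cite{WZ} used for one tumor spheroid with Gibbs--Thomson relation. They reduce the problem to a parabolic equation for the boundary, diagonalize its linearization with modified Bessel functions, and treat the translates of the stable sphere as a manifold of equilibria, to which the principle of \cite{PSZ} applies. In an emulsion each droplet can be translated separately, and the resulting manifold does not consist of equilibria. The droplets drift, and one must show that this drift never brings them together. For finitely many droplets we use an approximate energy and exclude its near-critical configurations. For infinitely many there is no spectral gap, and we use diffusive decay instead.

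Two further ideas are borrowed. The reduction to equations for the centers follows the theory of weakly interacting pulses \cite{Ei,ZM}. Diffusive stability of periodic patterns was developed by Schneider \cite{Sch}, and for bounded perturbations of wave trains by de Rijk \cite{dR}.

We now fix notation. For $R>0$ and $\ell=0,1,2,\dots$, let
$$
a_\ell(R)=-\frac{d}{dR}\log\frac{K_{\ell+1/2}(R)}{\sqrt R},\qquad
b_\ell(R)=\frac{d}{dR}\log\frac{I_{\ell+1/2}(kR)}{\sqrt R},
$$
where $I_m$ and $K_m$ are the modified Bessel functions. Thus $a_0=1+1/R$ and $b_0=k\coth kR-1/R$. An isolated ball evolves by
\begin{equation}\label{1.2}
\dot R=f(R):=\phi_--\beta\phi_++s,\qquad
\phi_-=\Big(\mu_--\frac{2\alpha}R\Big)a_0,\quad
\phi_+=\Big(\frac{2\alpha}R-\mu_+\Big)b_0 .
\end{equation}
We write $R(t;r)$ for the solution with initial value $r$. A perturbation by a spherical harmonic of degree $\ell$ has growth rate
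\begin{equation}\label{1.3}
\lambda_\ell(R)=\phi_-(a_\ell-a_1)+\beta\phi_+(b_\ell-b_1)-\frac{\alpha(\ell-1)(\ell+2)}{R^2}(a_\ell+\beta b_\ell).
\end{equation}
Our standing assumption is that there is a radius $R_*$ with
\begin{equation}\label{S}
f(R_*)=0,\qquad \mu_->2\alpha/R_*,\qquad \lambda_\ell(R_*)<0\quad\mbox{for all }\ell\ne1 .
\end{equation}
The second condition says that the droplet absorbs material from outside. In Section 4 we show that only $\ell=0$ and $\ell=2$ need to be checked, and we give an explicit range of coefficients in which (\ref{S}) can be satisfied. We fix a compact interval $I\subset(0,\infty)$, with $R_*$ in its interior, such that $(R-R_*)f(R)<0$ on $I\setminus\{R_*\}$. It need not be short.

Fix $\theta\in(0,1)$. For noninteger $m>0$ let $h^m(\Sp)$ be the closure of $C^\infty(\Sp)$ in $C^m(\Sp)$. Let $X_1\subset h^{4+\theta}(\Sp)$ and $X_0\subset h^{1+\theta}(\Sp)$ consist of the functions orthogonal to the spherical harmonics of degree one, and denote their norms by $\|\cdot\|_1$ and $\|\cdot\|_0$. The droplets are indexed by a finite or countable set $\cJ$. The $j$-th one is bounded by $\Sigma(x_j,\rho_j)$, where
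$$
\Sigma(x,\rho)=\{x+\rho(\omega)\omega:\ \omega\in\Sp\},\qquad x\in\R^3,\quad\rho\in X_1 .
$$
Every surface close to a sphere in $h^{4+\theta}$ has this form for a suitable center. Put
$$
D=\inf_{i\ne j}|x_i-x_j|,\qquad W(r)=e^{-r}/r,\qquad W(y)=W(|y|)\ \mbox{ for }y\in\R^3 .
$$
By a classical solution on $[0,T]$ we mean a family of disjoint droplets with $x_j\in C^1([0,T],\R^3)$ and $\rho_j\in C([0,T],X_1)\cap C^1([0,T],X_0)$ for which (\ref{1.1}) holds pointwise. We consider initial data such that
\begin{equation}\label{data}
r_j\in I,\qquad \|\rho_j(0)-r_j\|_1\le\delta\qquad\mbox{for all }j\in\cJ .
\end{equation}
Unless indicated otherwise, positive constants depend only on the coefficients, $\theta$ and $I$. In particular they do not depend on the number of droplets.

Our first result gives well-posedness on an exponentially long time interval, for any arrangement.

\stm{Theorem 1.1.}{There are constants $\delta_0,d_0,\sigma,c,C$ with the following property. If $(\ref{data})$ holds with $\delta\le\delta_0$, and $D(0)\ge d\ge d_0$, then $(\ref{1.1})$ has a classical solution on $[0,c\,de^d]$. On this interval $D(t)\ge d-1$ and
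$$
\sup_j\|\rho_j(t)-R(t;r_j)\|_1\le C\big(\delta e^{-\sigma t}+W(d)\big).
$$}

The proof occupies Sections 2 and 3, where we also specify the class in which the solution is unique. The next two theorems hold for all time. In them $\delta_0$ may be smaller and $d_0$ larger.

\stm{Theorem 1.2.}{Assume $(\ref{data})$ with $\delta\le\delta_0$.

$(i)$ Suppose that there are $N$ droplets and $D(0)\ge d_0+3\log N$. Then the solution is global. If $N\ge2$, then as $t\to\infty$,
$$
\max_j\|\rho_j(t)-R_*\|_1=O(1/t),\qquad D(t)=\log t-\log\log t+O(1),
$$
where the implied constants depend on the data. If $N=1$, the droplet converges exponentially to a ball of radius $R_*$.

$(ii)$ For each $N$ there is $d_N$ with the following property. Suppose that the data are $L\mathbb Z^3$-periodic for some $L>0$, with $N$ droplets per period, and $D(0)\ge d\ge d_N$. Then the solution is global, and for all $t\ge0$,
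$$
D(t)\ge d/2,\qquad \max_j\|\rho_j(t)-R_*\|_1\le C\big(e^{-\sigma t}+e^{-d/2}\big).
$$}

By reflection, part $(ii)$ also covers a cubic container with no-flux walls. Our main result concerns infinitely many droplets at a fixed positive density. Let
$$
\Lambda=2^{-1/2}\{j\in\mathbb Z^3:\ j_1+j_2+j_3\mbox{ is even}\}
$$
be the face-centered cubic lattice whose nearest neighbors have distance one.

\stm{Theorem 1.3.}{Let $d\ge d_0$ and $\eps=W(d)$.

$(i)$ There is $\rho^d\in X_1$ with $\|\rho^d-R_*\|_1\le C\eps$ such that the surfaces $\Sigma(dj,\rho^d)$, $j\in\Lambda$, form a stationary solution of $(\ref{1.1})$.

$(ii)$ Let $\cJ=\Lambda$. Assume $(\ref{data})$ with $\delta\le\delta_0$, and $\sup_j|x_j(0)-dj|\le\delta_0$. Then the solution is global, and for all $t\ge0$ and $i,j\in\Lambda$ we have $|x_j(t)-dj|\le1/4$ and
$$
\|\rho_j(t)-\rho^d\|_1\le C\Big(e^{-\sigma t}+\frac{\eps}{\sqrt{1+\eps t}}\Big),\qquad
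|x_i(t)-x_j(t)-d(i-j)|\le\frac{C|i-j|}{\sqrt{1+\eps t}} .
$$
If the data are periodic with respect to a sublattice of $d\Lambda$ of finite index, the solution converges to a translate of the stationary solution in $(i)$.}

Thus the radii can be prescribed in $I$ independently at every site, and the emulsion still becomes monodisperse. These theorems concern droplets that are many screening lengths apart. We do not treat denser emulsions or droplet division, and for infinite disordered arrangements we prove only Theorem 1.1.

In Section 2 we derive a system for the centers and the shapes. Section 3 establishes its well-posedness. Section 4 analyzes the linearization, first at one droplet and then at the lattice. Theorems 1.2 and 1.3 are proved in Section 5.

\section{Transformation and reduction}

In this section we write (\ref{1.1}) as a system of equations for isolated droplets, coupled by exponentially small terms. Fr\'echet derivatives are denoted by $\partial$. Let $Y=h^{2+\theta}(\Sp)$, and for small $\delta_1>0$ let $\cO$ be the convex set
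$$
\cO=\{\rho\in X_1:\ \|\rho-R\|_1<\delta_1\mbox{ for some }R\in I\}.
$$
Functions on $\Sigma(x,\rho)$ are regarded as functions of $\omega\in\Sp$.

The normal velocity of $\Sigma(x(t),\rho(t))$ is
$$
V=\frac{\rho}{\sqrt{\rho^2+|\nabla_\omega\rho|^2}}\Big(\dot\rho+\dot x\cdot\Big(\omega-\frac{\nabla_\omega\rho}{\rho}\Big)\Big).
$$
For constant $\rho$ this is the isomorphism $(\dot x,\dot\rho)\mapsto\dot x\cdot\omega+\dot\rho$ from $\R^3\times X_0$ onto $h^{1+\theta}(\Sp)$. Hence it can be inverted for all $\rho\in\cO$, and we write $(\dot x,\dot\rho)=\mathcal T(\rho)V$.

For $h\in Y$, let $v^-(\rho,h)$ be the bounded solution of $\Delta v=v$ outside $\Sigma(0,\rho)$ with boundary values $h$. Let $v^+(\rho,h)$ be the corresponding solution of $\Delta v=k^2v$ inside. Put $\cN_\pm(\rho)h=\pm\partial_{\bf n}v^\pm$ and $H(\rho)=\mu_--\alpha\kappa(\rho)$. An isolated droplet moves by $(\dot x,\dot\rho)=(A(\rho),F(\rho))$, where
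$$
(A,F)(\rho)=\mathcal T(\rho)\big\{\cN_-(\rho)H(\rho)+\beta\cN_+(\rho)[\mu_+-\alpha\kappa(\rho)]+s\big\}.
$$
To describe the effect of a droplet $\Sigma(0,\rho')$ on a distant droplet $\Sigma(y,\rho)$, put $v=v^-(\rho',h)$ and define
$$
K(y,\rho,\rho')h=v|_{\Sigma(y,\rho)},\qquad
(B,G)(y,\rho,\rho')h=-\mathcal T(\rho)\big\{\cN_-(\rho)K(y,\rho,\rho')h+\partial_{\bf n}v|_{\Sigma(y,\rho)}\big\}.
$$

\stm{Lemma 2.1.}{Let $\delta_1$ be small and $d_1$ large. The maps $A:\cO\to\R^3$, $F:\cO\to X_0$ and $H:\cO\to Y$ are smooth, with bounded derivatives up to order three. For $|y|>d_1-4$ and $\rho,\rho'\in\cO$, the operators $K\in\mathcal L(Y)$, $B\in\mathcal L(Y,\R^3)$ and $G\in\mathcal L(Y,X_0)$ depend smoothly on $(y,\rho,\rho')$. They and their derivatives up to order three are bounded by $CW(y)$.}

\pf Fix $R\in I$ and a cut-off function $\chi$, supported in $(R/2,R+1)$, which equals one near $R$. For $\rho$ near $R$, the Hanzawa transformation
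$$
r\omega\mapsto\big(r+\chi(r)(\rho(\omega)-R)\big)\omega
$$
is a diffeomorphism of $\R^3$ which takes the sphere of radius $R$ to $\Sigma(0,\rho)$. The coefficients of the transformed Laplacian depend smoothly on $\rho$ in $C^{2+\theta}$. By the maximum principle and the Schauder estimates, the two transformed Dirichlet problems are uniquely solvable in $C^{2+\theta}$. Since inversion is smooth, their solution operators depend smoothly on $\rho$. Smooth data give smooth solutions, so the little H\"older spaces are preserved. Therefore $\cN_\pm:\cO\to\mathcal L(Y,h^{1+\theta})$ is smooth. The maps $\kappa$ and $\mathcal T$ are smooth by their explicit form. As $I$ is compact, the derivatives up to order three are bounded if $\delta_1$ is small.

Let $R^\sharp=\max I+2$. For $|x|>R^\sharp+1$, Green's formula expresses $v^-(\rho',h)(x)$ as an integral over $|x'|=R^\sharp$ of $W(x-x')$ and its normal derivative against the Cauchy data of $v^-$. These data are linear in $h$ and smooth in $\rho'$. Every derivative of $W$ at $y+z$ is $O(W(y))$ when $z$ is bounded and $y$ is large. Substituting $x=y+\rho(\omega)\omega$ gives the remaining assertions.\epf

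If $D\ge1$, a ball of radius $mD$ with $m\ge1$ contains at most $Cm^3$ centers. Since $W(r)\le W(D)e^{-(r-D)}$ for $r\ge D$, we obtain
\begin{equation}\label{pack}
\sum_{j\ne i}W(x_i-x_j)\,e^{(|x_i-x_j|-D)/2}\le CW(D)\qquad\mbox{for all }i .
\end{equation}
Below, a subscript $ij$ means evaluation at $(x_i-x_j,\rho_i,\rho_j)$.

\stm{Lemma 2.2.}{Let $d_1$ be large. As long as $D\ge d_1-3$ and all $\rho_j$ lie in $\cO$, problem $(\ref{1.1})$ is equivalent to
\begin{equation}\label{sys}
\dot x_i=A(\rho_i)+\sum_{j\ne i}B_{ij}h_j,\qquad
\dot\rho_i=F(\rho_i)+\sum_{j\ne i}G_{ij}h_j,
\end{equation}
where $(h_j)$ is the unique bounded solution in $Y$ of
\begin{equation}\label{h}
h_i+\sum_{j\ne i}K_{ij}h_j=H(\rho_i).
\end{equation}}

\pf By Lemma 2.1 and (\ref{pack}), the sum in (\ref{h}) defines an operator of norm at most $CW(D)\le1/2$ on $\ell^\infty(\cJ,Y)$. So (\ref{h}) is solved by a Neumann series. Put $v_j=v^-(\rho_j,h_j)(\cdot-x_j)$. Then $\mu=\mu_--\sum_jv_j$ is a bounded solution of the exterior equation, and (\ref{h}) says that $\mu=\alpha\kappa$ on every droplet. Such a solution is unique by the maximum principle. On the $i$-th droplet,
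$$
\partial_{\bf n}\mu^{\rm out}=\cN_-(\rho_i)h_i-\sum_{j\ne i}\partial_{\bf n}v_j
=\cN_-(\rho_i)H(\rho_i)-\sum_{j\ne i}\big(\cN_-(\rho_i)K_{ij}h_j+\partial_{\bf n}v_j\big).
$$
The interior problem involves this droplet alone. Applying $\mathcal T(\rho_i)$ to the law for $V$ gives (\ref{sys}).\epf

Denote the two sums in (\ref{sys}) by $\cB_i(x,\rho)$ and $\cG_i(x,\rho)$. Let $x^0$ be a configuration with separation $D\ge d_1-1$. On the set where $\sup_j|x_j-x_j^0|\le1$ and $\rho_j\in\cO$, Lemma 2.1 and (\ref{pack}) give
\begin{equation}\label{lip}
\sup\|(\cB,\cG)\|+{\rm Lip}(\cB,\cG)\le CW(D),
\end{equation}
where all norms are suprema over the index. If each $x_j$ and $\rho_j$ is continuous in time, so are $\cB_i$ and $\cG_i$, because all the series converge uniformly.

We next compute the linearization at a sphere and the leading interaction. The rates $\lambda_\ell$ are of the kind found in \cite{Z17,G2}.

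\stm{Lemma 2.3.}{For $R\in I$ we have $A(R)=0$, $\partial A(R)=0$ and $F(R)=f(R)$. The operator $\mathcal A(R):=\partial F(R)$ multiplies spherical harmonics of degree $\ell\ne1$ by $\lambda_\ell(R)$, and $\lambda_0=f'$. Moreover,
\begin{equation}\label{force}
B(y,R_*,R_*)H(R_*)=-\gamma\nabla W(y),\qquad \gamma=\frac{3R_*e^{2R_*}}{1+R_*}\Big(\mu_--\frac{2\alpha}{R_*}\Big)>0 .
\end{equation}}

\pf Separation of variables shows that $\cN_-(R)$ and $\cN_+(R)$ act in degree $\ell$ as $a_\ell$ and $b_\ell$. So the radial potential $\mu_0$ has derivative $\phi_-$ at $r=R$ from outside and $\phi_+$ from inside. This gives $A(R)=0$ and $F(R)=f(R)$. The function $\mu_0'(r)\omega_1$ is a Cartesian derivative of $\mu_0$ and solves the homogeneous equations. Hence $\mu_0''(R)$ equals $-a_1\phi_-$ from outside and $b_1\phi_+$ from inside.

Perturb $\rho=R$ in the direction of a harmonic $\zeta$ of degree $\ell$. The curvature changes by $\kappa'=(\ell-1)(\ell+2)R^{-2}\zeta$. The variations of the outer and inner potentials have boundary values $\alpha\kappa'-\phi_\mp\zeta$. Therefore $\partial_{\bf n}\mu^{\rm out}$ and $\partial_{\bf n}\mu^{\rm in}$ change by
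$$
-a_1\phi_-\zeta-a_\ell(\alpha\kappa'-\phi_-\zeta)\qquad\mbox{and}\qquad b_1\phi_+\zeta+b_\ell(\alpha\kappa'-\phi_+\zeta).
$$
So $V$ changes by $\lambda_\ell\zeta$, which has no component of degree one. This proves the claims on $\partial A$ and $\partial F$, and $\zeta=1$ gives $\lambda_0=f'$.

Finally, $v=v^-(R_*,H(R_*))$ equals $H(R_*)R_*e^{R_*}W$. The part of degree one of $v(y+r\omega)$ is $3\iota(r)\,\omega\cdot\nabla v(y)$, where $\iota(r)=(r\cosh r-\sinh r)/r^2$. Thus the left side of (\ref{force}) is $-3(a_1\iota+\iota')(R_*)\nabla v(y)$. Since $a_1(r)=1+2/r-1/(1+r)$, we have $a_1\iota+\iota'=e^r/(1+r)$.\epf

\section{Well-posedness}

In this section we solve (\ref{sys}) and prove Theorem 1.1. Fix $\sigma$ with $0<\sigma<\min_{\ell\ne1}|\lambda_\ell(R_*)|$. The minimum exists because $\lambda_\ell\to-\infty$. For $m=0,1$ write
$$
[\![g]\!]_m(t)=\sup_{0\le\tau\le t}e^{-\sigma(t-\tau)}\|g(\tau)\|_m .
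$$
The interval $I$ is forward invariant under (\ref{1.2}), and $|R(t;r)-R_*|\le Ce^{-\sigma t}$ for $r\in I$.

\stm{Lemma 3.1.}{Let $r\in I$, $y(0)\in X_1$ and $g\in C([0,T],X_0)$. The equation $\dot y=\mathcal A(R(t;r))y+g$ has a unique solution in $C([0,T],X_1)\cap C^1([0,T],X_0)$. With $C$ independent of $r$ and $T$,
\begin{equation}\label{mr}
[\![y]\!]_1(t)\le C\big(e^{-\sigma t}\|y(0)\|_1+[\![g]\!]_0(t)\big).
\end{equation}}

\pf Let $\cN_0$ be the Dirichlet--Neumann operator of the Laplacian in the unit ball. Escher and Simonett \cite{ES97} proved that the Hele-Shaw operator $\cN_0\Delta_\omega$ generates an analytic semigroup on $h^\theta(\Sp)$ with domain $h^{3+\theta}(\Sp)$. The operators $\cN_\pm(R)$ are classical pseudodifferential operators with the same principal symbol as $R^{-1}\cN_0$. By (\ref{1.3}), $\mathcal A(R)$ therefore differs from $\alpha(1+\beta)R^{-3}\cN_0\Delta_\omega$ by an operator of order two. So it is a generator as well. It has compact resolvent and eigenvalues $\lambda_\ell(R)$, $\ell\neq1$.

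The space $h^{1+\theta}$ is a continuous interpolation space between $h^\theta$ and $h^{3+\theta}$, and by ellipticity the domain of $\mathcal A(R)$ in $X_0$ is $X_1$. The theorem of Da Prato and Grisvard \cite{DG,Lu} then says that, for fixed $R$, the problem $\dot y=\mathcal A(R)y+g$ is uniquely solvable in the stated class, with
$$
\sup_{[0,T]}\|y\|_1\le C_T\Big(\|y(0)\|_1+\sup_{[0,T]}\|g\|_0\Big).
$$
For a generator with spectrum in the open left half-plane, $C_T$ is independent of $T$. Applying this to $\mathcal A(R_*)+\sigma$ gives (\ref{mr}) when $r=R_*$.

These estimates are stable under perturbations that are small in $\mathcal L(X_1,X_0)$. Hence (\ref{mr}) holds from some time $T_0$ on, where $T_0$ is independent of $r\in I$. On $[0,T_0]$ we freeze the coefficient on short intervals. Their number and the constants are uniform because $I$ is compact.\epf

Write $\rho_j=R(t;r_j)+y_j$. We call a solution {\em admissible} if $\sup_j\|y_j\|_1\le\eta$ and $D\ge d_1-1$ throughout, where $\eta\in(0,\delta_1)$ is fixed in the next proof. Uniqueness is always understood in this class.

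\stm{Theorem 3.2.}{Let $\eta$ be small, and then $\delta_0$ small and $d_1$ large. Assume $(\ref{data})$ with $\delta\le\delta_0$. An admissible solution on $[0,T]$, $T\ge0$, with $D(T)\ge d_1$ has a unique admissible extension to $[0,T+1]$. Every admissible solution satisfies
\begin{equation}\label{est}
\|y_j(t)\|_1\le C\big(\delta e^{-\sigma t}+W(D(t))\big),\qquad
|\dot x_j(t)|\le C\big(\delta^2e^{-2\sigma t}+W(D(t))\big).
\end{equation}}

\pf The equation for $y_j$ is
\begin{equation}\label{y}
\dot y_j=\mathcal A(R(t;r_j))y_j+Q_j(t,y_j)+\cG_j(x,\rho).
\end{equation}
By Lemmas 2.1 and 2.3, $\|Q_j\|_0+|A(\rho_j)|\le C\|y_j\|_1^2$, and both terms have Lipschitz constant $C\eta$ on the ball $\|y_j\|_1\le\eta$.

Consider the families $(x_j,y_j)$ of continuous functions on $[0,T+1]$ which agree with the given solution on $[0,T]$, and which satisfy $|x_j(t)-x_j(T)|\le1/2$ and $\|y_j(t)\|_1\le\eta$ afterwards. They form a complete metric space under the supremum over $j$ and $t$. Insert such a family into $Q_j+\cG_j$ and solve (\ref{y}) by Lemma 3.1. Insert it into $A+\cB_j$ and integrate the equation for $x_j$. The new family agrees with the old one on $[0,T]$. By (\ref{lip}) and (\ref{mr}), the new $y_j$ are bounded by $C(\delta_0+\eta^2+W(d_1))$, and the new speeds by $C(\eta^2+W(d_1))$. The map has Lipschitz constant $C(\eta+W(d_1))$. With the stated choice of constants it is a contraction of the space into itself.

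We may also arrange that every admissible solution has speeds at most $\min\{1/2,\sigma/4\}$. Then every admissible extension lies in the above space, which proves uniqueness. Moreover, $|(\log W)'|\le2$ gives $W(D(\tau))\le e^{\sigma(t-\tau)}W(D(t))$ for $\tau\le t$. Hence (\ref{mr}) and (\ref{y}) imply
$$
[\![y_j]\!]_1(t)\le C\big(\delta e^{-\sigma t}+\eta[\![y_j]\!]_1(t)+W(D(t))\big).
$$
Absorbing the middle term gives the first estimate in (\ref{est}). The second follows from (\ref{sys}).\epf

{\bf Proof of Theorem 1.1.}\ \ Take $d_0\ge d_1+1$. As long as $D\ge d-1$, the solution continues, and (\ref{est}) gives $|x_j(t)-x_j(0)|\le C(\delta_0^2+tW(d))$. This is at most $1/4$ for $t\le c/W(d)$ if $c$ and $\delta_0$ are small. So $D$ cannot reach $d-1$ on that interval.\epf

By uniqueness, every Euclidean symmetry of the data $(x_j(0),\rho_j(0),r_j)$ is preserved. We also record a consequence of (\ref{est}):
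\begin{equation}\label{est2}
\|\rho_j(t)-R_*\|_1\le C\big(e^{-\sigma t}+W(D(t))\big).
\end{equation}

\section{Spectrum analysis}

In this section we first examine assumption (\ref{S}). Then we study the linearized motion of the centers near the lattice.

\stm{Lemma 4.1.}{If $\mu_-\ge2\alpha/R$, then $\lambda_\ell(R)/((\ell-1)(\ell+2))$ is strictly decreasing in $\ell\in\{0,2,3,\dots\}$. Hence the last condition in $(\ref{S})$ is equivalent to $f'(R_*)<0$ and $\lambda_2(R_*)<0$.}

\pf Put $\nu=\ell(\ell+1)$. By Dirichlet's principle,
$$
R^2a_\ell=\min_{\varphi(R)=1}\int_R^\infty\big(r^2\varphi'^2+(r^2+\nu)\varphi^2\big)dr,\qquad
R^2b_\ell=\min_{\varphi(R)=1}\int_0^R\big(r^2\varphi'^2+(k^2r^2+\nu)\varphi^2\big)dr .
$$
So $a_\ell$ and $b_\ell$ are strictly increasing concave functions of $\nu$. Since $(\ell-1)(\ell+2)=\nu-2$,
$$
\frac{\lambda_\ell}{\nu-2}=\phi_-\frac{a_\ell-a_1}{\nu-2}+\beta\phi_+\frac{b_\ell-b_1}{\nu-2}-\frac{\alpha}{R^2}(a_\ell+\beta b_\ell).
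$$
The two difference quotients are nonincreasing, $\phi_\pm\ge0$, and the last term is strictly decreasing.\epf

\stm{Lemma 4.2.}{Suppose that $s\le0$ and $\beta(1+k)|\mu_+|+|s|>2\alpha(1+\beta k)$. Then $(\ref{S})$ holds for all $\mu_-$ in a nonempty open interval.}

\pf Write $f=a_0(\mu_--M)$, where $M(R)=2\alpha/R+(\beta\phi_+-s)/a_0$. If $\mu_-=M(R)$, then $\mu_->2\alpha/R$ and $\lambda_0(R)=-a_0M'(R)$. The function $M$ is analytic, and $M'<0$ near zero. As $R\to\infty$,
$$
M(R)=\beta k|\mu_+|+|s|+\frac{2\alpha(1+\beta k)-\beta(1+k)|\mu_+|-|s|}{R}+O(R^{-2}).
$$
So $M'>0$ somewhere. Let $R_0=\inf\{R:M'(R)>0\}$. Then $M'(R_0)=0$, and $M'>0$ just to the right of $R_0$. For $\mu_-=M(R_0)$ we have $\lambda_0(R_0)=0$, and Lemma 4.1 gives $\lambda_2(R_0)<0$. By continuity, (\ref{S}) holds with $\mu_-=M(R_*)$ whenever $R_*$ is slightly larger than $R_0$.\epf

{\bf Remark 4.3.}\ \ For $\beta=0$ we have $M=2\alpha/R+|s|R/(1+R)$. With $\mu_-$ as above there are exactly two stationary radii $R_1<R_*$. Then $I$ can be any compact interval in $(R_1,\infty)$ with $R_*$ in its interior, so the ratio of the initial radii can be arbitrarily large. In the other direction, if $\lambda_\ell>0$ for some $\ell$ at a stationary radius, then even one droplet is unstable. This is the principle of linearized instability \cite[Theorem 9.1.3]{Lu} applied to $\dot\rho=F(\rho)$.

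\medskip

For the rest of this section $\cJ=\Lambda$, $d$ is large, $\eps=W(d)$, and $x_j=dj+u_j$ with $\|u\|_\infty<1$. Thus $W(D)\le C\eps$. For a bounded sequence $v$ with values in a Banach space, put
$$
|v|_p=\sup_j(1+|j|)^{-p}\|v_j\| .
$$
Let $[v]_m$ be the supremum of all $m$-fold differences of $v$ along the twelve unit vectors of $\Lambda$, with $[v]_0=\|v\|_\infty$. These vectors generate $\Lambda$, and each $j$ is a sum of at most $C|j|$ of them.

We first determine the shapes that are in equilibrium with prescribed centers. Put $q_i=(\rho_i,h_i)$ and $q_*=(R_*,H(R_*))$, and consider
\begin{equation}\label{stat}
F(\rho_i)+\sum_{j\ne i}G_{ij}h_j=0,\qquad h_i-H(\rho_i)+\sum_{j\ne i}K_{ij}h_j=0 .
\end{equation}

\stm{Lemma 4.4.}{System $(\ref{stat})$ has a unique solution $q^\sharp(u)=(\rho^\sharp(u),h^\sharp(u))$ in a fixed neighborhood of $q_*$ in $\ell^\infty(\Lambda,X_1\times Y)$. It is $C^2$ in $u$, and $\|q^\sharp-q_*\|_\infty\le C\eps$. Let
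$$
\cV(u)_i=A(\rho_i^\sharp(u))+\cB_i(x,\rho^\sharp(u)),\qquad \cS=\partial\cV(0).
$$
For bounded $v,w$ and $p,p'\ge0$ with $p+p'\le3$,
\begin{gather}
|\partial q^\sharp(u)v|_p\le C\eps|v|_p,\qquad
|\partial^2q^\sharp(u)[v,w]|_{p+p'}+|\partial^2\cV(u)[v,w]|_{p+p'}\le C\eps|v|_p|w|_{p'},\label{der}\\
\Big|(\cS v)_0-\gamma\sum_{j\ne0}\nabla^2W(dj)(v_j-v_0)\Big|\le C\eps^2|v|_p .\label{lead}
\end{gather}
The maps $q^\sharp$ and $\cV$ commute with lattice shifts and do not change when a constant is added to $u$. Also, $\cV$ commutes with the inversion $(u_j)\mapsto(-u_{-j})$.}

\pf The system has the form $\Phi(q_i)+\sum_{j\ne i}P(x_i-x_j,q_i,q_j)=0$. Here $\Phi(q_*)=0$, and $\partial\Phi(q_*):X_1\times Y\to X_0\times Y$ is invertible because $\mathcal A(R_*)$ is. By Lemma 2.1 and (\ref{pack}), the sum is a map between $\ell^\infty$ spaces with $C^2$ norm at most $C\eps$. The contraction principle and the implicit function theorem give the first assertions.

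We have $1+|j|\le(1+|i|)(1+|i-j|)$ and $(1+|i-j|)^3\le Ce^{(|x_i-x_j|-D)/2}$. So (\ref{pack}) yields
\begin{equation}\label{wt}
\sum_{j\ne i}W(x_i-x_j)(\|v_i\|+\|v_j\|)\le C\eps(1+|i|)^p|v|_p,\qquad 0\le p\le3 .
\end{equation}
Differentiate the system in the direction $v$ and put $q'=\partial q^\sharp(u)v$. The inverses of $\partial\Phi(q_i^\sharp)$ are uniformly bounded, so (\ref{wt}) gives $|q'|_p\le C\eps(|v|_p+|q'|_p)$. This proves the first bound in (\ref{der}). Differentiate again in the direction $w$. Each term not containing $q''=\partial^2q^\sharp[v,w]$ is a product of one factor linear in $v$ and one linear in $w$. Such a term carries a factor $\eps$, either from (\ref{wt}) or from the first bound. Hence $|q''|_{p+p'}\le C\eps(|v|_p|w|_{p'}+|q''|_{p+p'})$. Differentiating the formula for $\cV$ twice completes (\ref{der}).

In $\cS v$, the terms containing $q'$ are $O(\eps^2|v|_p)$, by (\ref{wt}) and because $\partial A(\rho_i^\sharp)=O(\eps)$. In the remaining terms we may replace $q^\sharp$ by $q_*$ with an error of the same size. Then (\ref{force}) gives (\ref{lead}). The symmetries follow from the Euclidean invariance of (\ref{1.1}) and the uniqueness of $q^\sharp$.\epf

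The inversion symmetry gives
\begin{equation}\label{odd}
\cV(u)_0=0\qquad\mbox{whenever }u_{-j}=-u_j\mbox{ for all }j .
\end{equation}
In particular $\cV(0)=0$. So $\rho^d:=\rho^\sharp(0)_0$ defines a stationary solution, which proves Theorem 1.3 $(i)$.

\stm{Lemma 4.5.}{For bounded $v$ and $m=0,1,2,3$,
\begin{equation}\label{decay}
[e^{t\cS}v]_m\le C(1+\eps t)^{-m/2}\|v\|_\infty,\qquad [\cS v]_1\le C\eps[v]_3 .
\end{equation}}

\pf The truncations of a bounded sequence converge to it in $|\cdot|_2$. So (\ref{lead}) and the symmetries show that
$$
(\cS v)_i=\sum_{j\ne0}S_j(v_{i+j}-v_i),\qquad S_j=S_{-j},\qquad
\sum_{j\ne0}|j|^2\,|S_j-\gamma\nabla^2W(dj)|\le C\eps^2,
$$
with $3\times3$ matrices $S_j$. For $|j|=1$ we have $\nabla^2W(dj)=\eps(j\otimes j+O(1/d))$. All other lattice points have $|j|\ge\sqrt2$. Therefore
\begin{equation}\label{nn}
\sum_{j\ne0}|j|^2\,\big|S_j-\gamma\eps\,{\bf 1}_{\{|j|=1\}}\,j\otimes j\big|\le C\eps/d .
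\end{equation}
Writing $T_j$ for the shift by $j$, we have $\cS=\frac12\sum_jS_jT_{-j}(T_j-1)^2$. Since $T_j-1$ is a sum of at most $C|j|$ shifted unit differences, the second bound in (\ref{decay}) follows.

Let $\mathfrak B$ be the closed Voronoi cell at the origin of the dual lattice $\{\xi:\xi\cdot\Lambda\subset2\pi\mathbb Z\}$. By (\ref{nn}), the symbol of $\cS$ on $\mathfrak B$ is
$$
\hat S(\xi)=-\sum_jS_j(1-\cos\xi\cdot j)=-\gamma\eps\big(\Gamma(\xi)+O(|\xi|^2/d)\big),\qquad
\Gamma(\xi)=\sum_{|j|=1}(1-\cos\xi\cdot j)\,j\otimes j .
$$
We claim that $\Gamma(\xi)\ge c|\xi|^2$. This is the classical rigidity of the face-centered cubic lattice under nearest neighbor forces \cite{BH}, and we recall a proof. Let $z\in\R^3\setminus\{0\}$. For each unit vector $j\in\Lambda$ there are four unit vectors $j'\in\Lambda$ with $|j-j'|=1$, and they span $\R^3$. If $z\cdot j=0$, choose one of them with $z\cdot j'\ne0$. Then also $z\cdot(j-j')\ne0$. Hence the unit vectors not orthogonal to $z$ generate $\Lambda$. It follows that $z\cdot\Gamma(\xi)z>0$ for $\xi\in\mathfrak B\setminus\{0\}$, and that $\sum_{|j|=1}(\xi\cdot j)^2(z\cdot j)^2>0$ for $\xi\ne0$. Taylor expansion at zero and compactness prove the claim.

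For large $d$ we conclude that ${\rm Re}\,\la\hat S(\xi)z,z\ra\le-c\eps|\xi|^2|z|^2$ for $z\in\mathbb C^3$. Also $|\nabla\hat S|\le C\eps|\xi|$ and $|\nabla^2\hat S|\le C\eps$. Put $\tau=1+\eps t$. Duhamel's formula gives
$$
|\nabla_\xi^ne^{t\hat S(\xi)}|\le C\tau^{n/2}e^{-c\tau|\xi|^2}\qquad\mbox{for }n=0,1,2,\ \ \xi\in\mathfrak B .
$$
The symbol of an $m$-fold difference is smooth and vanishes to order $m$ at zero. So its product $\psi$ with $e^{t\hat S}$ is a periodic $C^2$ function with
$$
\|\psi\|_{L^2(\mathfrak B)}+\tau^{-1}\|\nabla^2\psi\|_{L^2(\mathfrak B)}\le C\tau^{-m/2-3/4}.
$$
Since $\sum_j(1+|j|^2/\tau)^{-2}\le C\tau^{3/2}$, the Cauchy--Schwarz inequality and Parseval's identity bound the sum of the absolute values of the Fourier coefficients of $\psi$ by $C\tau^{-m/2}$. This is the first bound in (\ref{decay}).\epf

A remainder of size $[u]_1^2$ would decay only like $1/t$, which is not integrable. The inversion symmetry gains one more difference.

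\stm{Lemma 4.6.}{If $\|u\|_\infty\le1/4$ and $v$ is bounded, then
\begin{equation}\label{rem}
\|\cV(u)-\cS u\|_\infty\le C\eps[u]_1[u]_2,\qquad \|\partial\rho^\sharp(u)v\|_\infty\le C\eps[v]_1 .
\end{equation}}

\pf By shift invariance it suffices to consider the site $0$. Write $u_j-u_0=o_j+e_j$ with
$$
o_j=\tfrac12(u_j-u_{-j}),\qquad e_j=\tfrac12(u_j-2u_0+u_{-j}).
$$
Then $\|o\|_\infty+\|e\|_\infty\le3/4$, $|o|_1+|e|_1\le C[u]_1$ and $|e|_2\le C[u]_2$. By (\ref{odd}), $\cV(o)_0=(\cS o)_0=0$. Hence
$$
(\cV(u)-\cS u)_0=\int_0^1\Big(\big(\partial\cV(o+\tau e)-\partial\cV(0)\big)e\Big)_0\,d\tau .
$$
Now apply (\ref{der}) with $p=1$ and $p'=2$. For the second estimate, replace $v$ by $v-v_0$ and apply (\ref{der}) with $p=1$.\epf

\section{Asymptotic stability}

In this section we control the centers for all time. We begin with finitely many droplets, either in $\R^3$ or per period. Label them $1,\dots,N$ and set
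$$
E(x_1,\dots,x_N)=\frac12\sum_{i=1}^N\ \sum_{j\in\cJ,\,j\ne i}W(x_i-x_j).
$$
In both cases $\nabla_iE=\sum_{j\ne i}\nabla W(x_i-x_j)$. By (\ref{pack}), and since $W\le|W'|\le2W$ on $[1,\infty)$,
\begin{equation}\label{E}
\tfrac12W(D)\le E\le CNW(D),\qquad \sum_{i=1}^N|\nabla_iE|\le4E .
\end{equation}
Insert (\ref{est}) and (\ref{est2}) into (\ref{sys}) and (\ref{h}), and use Lemma 2.3. For an admissible solution this gives $\dot x_i=-\gamma\nabla_iE+O(e^{-\sigma t}+W(D)^2)$. Hence
\begin{equation}\label{dE}
\big|\dot E+\gamma|\nabla E|^2\big|\le CE\big(e^{-\sigma t}+W(D)^2\big).
\end{equation}
The error term could increase $E$ near its critical points, so we need a lower bound for $|\nabla E|$. In a periodic box critical points exist, but their separations avoid a long interval. The description of these points by critical points of the minimal distance is familiar from the topology of hard spheres \cite{BBK}.

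\stm{Lemma 5.1.}{$(i)$ For $N\ge2$ points in $\R^3$ with $D\ge1$, we have $|\nabla E|\ge W(D)/\sqrt N$.

$(ii)$ For each $N$ there are $c_N,d_N>0$ with the following property. If $L\ge d\ge d_N$, there is an interval $[d',d'']\subset[d/2,d]$ of length at least $c_Nd$ such that $|\nabla E|\ge c_NW(D)$ for every $L\mathbb Z^3$-periodic configuration of $N$ points with $D\in[d',d'']$.}

\pf $(i)$ Let $x_1,x_2$ be a closest pair, $e=(x_2-x_1)/D$, and $\mathcal P=\{i:e\cdot x_i\ge e\cdot x_2\}$. The forces within $\mathcal P$ cancel, so
$$
-\sum_{i\in\mathcal P}e\cdot\nabla_iE=\sum_{i\in\mathcal P,\ j\notin\mathcal P}|W'(|x_i-x_j|)|\,\frac{e\cdot(x_i-x_j)}{|x_i-x_j|}\ge|W'(D)|\ge W(D).
$$
The left side is at most $\sqrt N|\nabla E|$.

$(ii)$ Suppose first that $d\le L/(4N)$, and take $[d',d'']=[d/2,d]$. Join two centers if their distance is at most $2D$. A connected component cannot contain two copies of the same point. Indeed, a shortest chain between copies would have at most $N$ edges, and $2ND<L$. Apply the argument of $(i)$ to the component of a closest pair. By (\ref{pack}), the centers outside this component contribute at most $CNe^{-D/2}W(D)$. This proves the claim for large $d_N$.

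Now let $L/(4N)<d\le L$. Write $x_i=Lz_i$ with $z\in[0,1]^{3N}$. Then $D/L=\varphi(z):=\min_a\varphi_a(z)\le1$, where $\varphi_a$ runs over the finitely many functions $|z_i-z_j+n|$ with $n\in\mathbb Z^3$, $|n|\le4$ and $(j,n)\ne(i,0)$. The omitted pairs have distance at least $2L$. Call $z$ critical if $\varphi(z)>0$ and zero lies in the convex hull of the vectors $\nabla\varphi_a(z)$ with $\varphi_a(z)=\varphi(z)$.

The critical points with a given set of minimizing indices form a semialgebraic set, hence a finite union of connected smooth manifolds. Along a curve in one of these manifolds, all minimizing $\varphi_a$ have the same derivative, and a convex combination of the derivatives is zero. So $\varphi$ is constant on each manifold, and it has finitely many critical values. Their number depends only on $N$. Therefore $[d/(2L),d/L]$ contains an interval whose length, and whose distance from the critical values, are at least some $c_1=c_1(N)>0$. Let $[d',d'']$ be this interval multiplied by $L$.

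The set of $z$ for which $\varphi(z)\ge1/(8N)$ and $\varphi(z)$ has distance at least $c_1$ from the critical values is compact and contains no critical point. By separation of convex sets and a finite covering, there is $c_2=c_2(N)\in(0,1)$ such that each $z$ in this set has a unit vector $p\in\R^{3N}$ with
$$
p\cdot\nabla\varphi_a(z)\ge c_2\qquad\mbox{whenever }\varphi_a(z)\le\varphi(z)+c_2 .
$$
Pairs at distance at most $D+c_2L$ thus contribute positively to $-p\cdot\nabla E$. Estimating the other pairs by (\ref{pack}), we get
$$
-p\cdot\nabla E\ge\big(\tfrac12c_2-CNe^{-c_2L/2}\big)W(D).
$$
This proves the claim for large $d_N$.\epf

{\bf Proof of Theorem 1.2.}\ \ $(i)$ For $N=1$ the interaction terms vanish, and the assertion follows from Theorem 3.2. Let $N\ge2$. By (\ref{E}), (\ref{dE}) and Lemma 5.1 $(i)$, there is $c_0>0$ such that
\begin{equation}\label{ode}
-CE^2-Ce^{-\sigma t}E\le\dot E\le-cN^{-3}E^2+Ce^{-\sigma t}E
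\end{equation}
as long as $D\ge d_1$ and $N^2W(D)\le c_0$. During this time
$$
W(D(t))\le2E(t)\le CE(0)\le CNW(D(0))\le Ce^{-d_0}N^{-2}.
$$
For large $d_0$ both conditions therefore hold strictly. By Theorem 3.2 the solution is global, and (\ref{ode}) holds for all $t$. Integrating the resulting linear inequalities for $1/E$, we find that $tE(t)$ stays between two positive constants for $t\ge1$. The same is true of $tW(D(t))$, so $D+\log D=\log t+O(1)$. Together with (\ref{est2}), this proves $(i)$.

$(ii)$ The solution remains periodic, and $d\le D(0)\le L$. Take $[d',d'']$ from Lemma 5.1 $(ii)$, with $d_N\ge2d_1$. Suppose that $D$ reaches $d'$ for the first time at $t_2$, and let $t_1<t_2$ be the last earlier time at which $D=d''$. For large $d_N$, (\ref{E}), (\ref{dE}) and Lemma 5.1 give $\dot E\le Ce^{-\sigma t}E$ on $[t_1,t_2]$. Hence
$$
W(d')\le2E(t_2)\le CE(t_1)\le CNW(d'')\le CNe^{-c_Nd}W(d').
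$$
This is impossible for large $d_N$. So $D>d'\ge d/2$ for all time, and Theorem 3.2 and (\ref{est2}) finish the proof.\epf

{\bf Proof of Theorem 1.3.}\ \ Part $(i)$ was proved after Lemma 4.4. For $(ii)$, write $x_j=dj+u_j$. As long as $\|u\|_\infty\le1/4$, we have $D\ge d-1\ge d_1$, and the solution continues.

{\em Step 1. The initial layer.} Let $0<\eta_1<\eta_2\le1/4$ be small numbers to be fixed below. By (\ref{est}) and (\ref{est2}), we can choose a time $t_0$, and then $\delta_0$ and $d_0$, so that $\eps\le\eta_1$ and
$$
\|u(t)\|_\infty\le\eta_1\quad\mbox{for }t\le t_0,\qquad
\sup_j\|\rho_j(t)-R_*\|_1\le\eta_1\quad\mbox{for }t\ge t_0,
$$
the latter as long as $\|u\|_\infty\le1/4$. We move the origin of time to $t_0$. The constants in Steps 2 and 3 do not depend on $\eta_1$, $\eta_2$ or $t_0$. Put $\la t\ra=1+\eps t$ and$$
Z(t)=\max_{0\le m\le3}\ \sup_{0\le\tau\le t}\la\tau\ra^{m/2}[u(\tau)]_m .
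$$
The function $Z$ is continuous because the speeds are uniformly bounded, and $Z(0)\le8\eta_1$. We work on an interval where $Z\le\eta_2$.

{\em Step 2. The shapes follow the centers.} Let $\zeta=\rho-\rho^\sharp(u)$ and $\|\zeta\|=\sup_j\|\zeta_j\|_1$. Then $\|\zeta\|\le C\eta_1$. Since $\partial A(R_*)=0$, the bound (\ref{lip}) gives $\|\dot u-\cV(u)\|_\infty\le C(\eps+\|\zeta\|)\|\zeta\|$. By Lemma 4.6,
\begin{equation}\label{u}
\dot u=\cS u+\varrho,\qquad \|\varrho\|_\infty\le C\eps[u]_1[u]_2+C(\eps+\|\zeta\|)\|\zeta\| .
\end{equation}
With Lemma 4.5 this implies
$$
[\dot u]_1\le C\eps[u]_3+2\|\varrho\|_\infty\le C\eps Z\la t\ra^{-3/2}+C\|\zeta\| .
$$
The sequence $u$ is Lipschitz in time with values in $\ell^\infty$, and it is $C^1$ in the norm $|\cdot|_1$. So by (\ref{der}) each $\rho^\sharp(u(t))_j$ is $C^1$ in $X_1$, and the chain rule applies. Subtracting (\ref{stat}) from (\ref{sys}), we get $\dot\zeta_j=\mathcal A(R_*)\zeta_j+g_j$, where
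$$
g_j=\big(F(\rho_j)-F(\rho_j^\sharp)-\mathcal A(R_*)\zeta_j\big)+\big(\cG_j(x,\rho)-\cG_j(x,\rho^\sharp)\big)-(\partial\rho^\sharp(u)\dot u)_j .
$$
By (\ref{lip}) and (\ref{rem}),
$$
\|g_j\|_0\le C\eta_1\|\zeta\|+C\eps[\dot u]_1\le C\eta_1\|\zeta\|+C\eps^2Z\la t\ra^{-3/2}.
$$
Apply (\ref{mr}) with $r=R_*$, take the supremum over $j$, and absorb the first term. Since $e^{-\sigma(t-\tau)}\la\tau\ra^{-3/2}\le C\la t\ra^{-3/2}$ for $\tau\le t$, we obtain
\begin{equation}\label{zeta}
\|\zeta(t)\|\le C\big(\eta_1e^{-\sigma t}+\eps^2Z(t)\la t\ra^{-3/2}\big).
\end{equation}

{\em Step 3. Decay of the displacement.} Inserting (\ref{zeta}) into (\ref{u}) gives
\begin{equation}\label{rho}
\|\varrho(t)\|_\infty\le C\eta_1e^{-\sigma t}+C\eps(Z^2+\eps^2Z)\la t\ra^{-3/2}.
\end{equation}
For $0\le m\le3$, splitting the integral at $t/2$ shows that
$$
\int_0^t\la t-\tau\ra^{-m/2}\big(e^{-\sigma\tau}+\eps\la\tau\ra^{-3/2}\big)\,d\tau\le C\la t\ra^{-m/2}.
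$$
Duhamel's formula and Lemma 4.5 therefore yield
$$
Z\le C_1(\eta_1+Z^2+\eps^2Z),
$$
where we may take $C_1\ge4$. Fix $\eta_2$ with $C_1\eta_2\le1/4$. Then fix $\eta_1$ with $2C_1\eta_1<\eta_2$, small enough for Step 2. Since $\eps\le\eta_1$, we also have $C_1\eps^2\le1/4$. Thus $Z\le2C_1\eta_1<\eta_2$. By continuity this bound never fails, and the solution is global.

{\em Step 4. Conclusion.} We have shown that $\|u\|_\infty\le1/4$ and $[u]_1\le C\la t\ra^{-1/2}$, which gives the estimates for the centers. By (\ref{rem}), $\|\rho^\sharp(u)_j-\rho^d\|_1\le C\eps[u]_1$. Adding (\ref{zeta}) gives the estimate for the shapes. Returning to the original time changes only the constants.

For periodic data the solution is periodic, and $\cS u$ has mean zero over a period. By (\ref{rho}), $\|\varrho\|_\infty$ is integrable in time, so the mean of $u$ converges. As $[u]_1\to0$, all $u_j$ converge to the same vector.\epf

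\begin{thebibliography}{99}
\small

\bibitem{AFJM} E. Acerbi, N. Fusco, V. Julin and M. Morini, Nonlinear stability results for the modified Mullins--Sekerka and the surface diffusion flow, {\em J. Differential Geom.} 113 (2019), 1--53.

\bibitem{AF} N. D. Alikakos and G. Fusco, Ostwald ripening for dilute systems under quasistationary dynamics, {\em Comm. Math. Phys.} 238 (2003), 429--479.

\bibitem{BBK} Y. Baryshnikov, P. Bubenik and M. Kahle, Min-type Morse theory for configuration spaces of hard spheres, {\em Int. Math. Res. Not.} (2014), 2577--2592.

\bibitem{BH} M. Born and K. Huang, {\em Dynamical Theory of Crystal Lattices}, Clarendon Press, Oxford, 1954.

\bibitem{DG} G. Da Prato and P. Grisvard, \'Equations d'\'evolution abstraites non lin\'eaires de type parabolique, {\em Ann. Mat. Pura Appl.} 120 (1979), 329--396.

\bibitem{dR} B. de Rijk, Nonlinear stability and asymptotic behavior of periodic wave trains in reaction-diffusion systems against $C_{\rm ub}$-perturbations, {\em Arch. Ration. Mech. Anal.} 248 (2024).

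\bibitem{Ei} S.-I. Ei, The motion of weakly interacting pulses in reaction-diffusion systems, {\em J. Dynam. Differential Equations} 14 (2002), 85--137.

\bibitem{ES97} J. Escher and G. Simonett, Classical solutions for Hele-Shaw models with surface tension, {\em Adv. Differential Equations} 2 (1997), 619--642.

\bibitem{ES98} J. Escher and G. Simonett, A center manifold analysis for the Mullins--Sekerka model, {\em J. Differential Equations} 143 (1998), 267--292.

\bibitem{G1} H. Garcke, K. F. Lam, R. N\"urnberg and A. Signori, On a Cahn--Hilliard equation for the growth and division of chemically active droplets modeling protocells, preprint, 2025.

\bibitem{G2} H. Garcke, K. F. Lam, R. N\"urnberg and A. Signori, On a Mullins--Sekerka model for the growth of active droplets modelling protocells: stability analysis and numerical computations, arXiv:2601.11155.

\bibitem{G3} H. Garcke, K. F. Lam, R. N\"urnberg and A. Signori, One-phase models for chemically active droplets, arXiv:2611.35614.

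\bibitem{GC} K. Glasner and R. Choksi, Coarsening and self-organization in dilute diblock copolymer melts and mixtures, {\em Physica D} 238 (2009), 1241--1255.

\bibitem{GDM} S. C. Glotzer, E. A. Di Marzio and M. Muthukumar, Reaction-controlled morphology of phase-separating mixtures, {\em Phys. Rev. Lett.} 74 (1995), 2034--2037.

\bibitem{LS} I. M. Lifshitz and V. V. Slyozov, The kinetics of precipitation from supersaturated solid solutions, {\em J. Phys. Chem. Solids} 19 (1961), 35--50.

\bibitem{Lu} A. Lunardi, {\em Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, Basel, 1995.

\bibitem{NOs} B. Niethammer and Y. Oshita, A rigorous derivation of mean-field models for diblock copolymer melts, {\em Calc. Var. Partial Differential Equations} 39 (2010), 273--305.

\bibitem{NO} B. Niethammer and F. Otto, Ostwald ripening: the screening length revisited, {\em Calc. Var. Partial Differential Equations} 13 (2001), 33--68.

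\bibitem{PSZ} J. Pr\"uss, G. Simonett and R. Zacher, On convergence of solutions to equilibria for quasilinear parabolic problems, {\em J. Differential Equations} 246 (2009), 3902--3931.

\bibitem{RW} X. Ren and J. Wei, Spherical solutions to a nonlocal free boundary problem from diblock copolymer morphology, {\em SIAM J. Math. Anal.} 39 (2008), 1497--1535.

\bibitem{Sch} G. Schneider, Diffusive stability of spatial periodic solutions of the Swift--Hohenberg equation, {\em Comm. Math. Phys.} 178 (1996), 679--702.

\bibitem{WZJL} C. A. Weber, D. Zwicker, F. J\"ulicher and C. F. Lee, Physics of active emulsions, {\em Rep. Prog. Phys.} 82 (2019), 064601.

\bibitem{WZ} J. Wu and F. Zhou, Asymptotic behavior of solutions of a free boundary problem modeling tumor spheroid with Gibbs--Thomson relation, arXiv:1611.10081.

\bibitem{ZM} S. Zelik and A. Mielke, Multi-pulse evolution and space-time chaos in dissipative systems, {\em Mem. Amer. Math. Soc.} 198 (2009), no. 925.

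\bibitem{ZHJ} D. Zwicker, A. A. Hyman and F. J\"ulicher, Suppression of Ostwald ripening in active emulsions, {\em Phys. Rev. E} 92 (2015), 012317.

\bibitem{Z17} D. Zwicker, R. Seyboldt, C. A. Weber, A. A. Hyman and F. J\"ulicher, Growth and division of active droplets provides a model for protocells, {\em Nature Physics} 13 (2017), 408--413.

\end{thebibliography}

\end{document}
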